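\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\calT{\mathcal T}
\newcommand\calS{\mathcal S}
\newcommand\calE{\mathcal E}
\newcommand\Val{\mathrm{Val}}

\title{Edit Distance of Copyful Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance of two transducers is the largest number of edits that separates their outputs on a common input. It is known to be computable for one-way functional transducers. We study it for transducers that copy intermediate results without bound.

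We show that $k$-closeness (is the distance at most $k$?) is decidable for all copyful streaming string transducers and all deterministic top-down tree-to-string transducers. This holds for the Hamming, transposition, conjugacy, Levenshtein, longest common subsequence and Damerau--Levenshtein distances. Hence each of these distances can be computed whenever it is finite. The proof rests on an approximate version of Ehrenfeucht's compactness property: every system of constraints $d(s,s')\le k$ in finitely many word variables is equivalent to a finite subsystem.

For streaming string transducers of polynomial growth, we also decide closeness (is the distance finite?) for the Hamming, transposition and conjugacy distances. These three distances are therefore computable for that class.
\end{abstract}

\section{Introduction}

Equivalence is a coarse way to compare two programs that transform words, since one wrong letter counts as much as a completely different output. Aiswarya, Manuel and Sunny~\cite{AMS} proposed a finer comparison. For a metric $d$ on words and transducers $\calT,\calS$ with the same domain, they set
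\[
d(\calT,\calS)=\sup\{\,d(\calT(w),\calS(w))\mid w\in\mathrm{dom}(\calT)\,\},
\]
and $d(\calT,\calS)=\infty$ if the domains differ. The transducers are \emph{close} if this value is finite, and \emph{$k$-close} if it is at most $k$. Their main result is that both properties are decidable for one-way functional transducers and six common edit distances. Their proofs use the fact that the pairs of outputs form a rational relation, and they ask what can be done for richer models.

We consider models that can reuse a piece of output any number of times. A \emph{streaming string transducer} (SST) reads its input once and builds its output in registers. If registers may be duplicated, the output can be polynomially or exponentially longer than the input.

\begin{example}
Start with registers $x=a$, $y=b$, and on each input letter perform $(x,y)\gets(xy,x)$. Let $\calT$ output $xy$ and let $\calS$ output $yx$. The outputs have exponential length, but they differ only in the order of their last two letters. So the Hamming distance is $2$ and the transposition distance is $1$.

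For quadratic growth, map $a^n$ to $ab\,a^2b\cdots a^nb$ and to $b\,ab\cdots a^{n-1}b\,a^n$. These two functions have conjugacy distance $1$ and infinite Hamming distance.
\end{example}

Table~\ref{tab:results} lists our results and the cases that we leave open.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Model & $k$-closeness & Closeness\\
\hline
One-way functional & all six \cite{AMS} & all six \cite{AMS}\\
SSTs of polynomial growth & all six (Thm.~\ref{thm:kclose}) & $d_h,d_t,d_c$ (Thm.~\ref{thm:close}); others open\\
All SSTs & all six (Thm.~\ref{thm:kclose}) & open\\
Top-down tree-to-string & all six (Thm.~\ref{thm:kclose}) & open\\
\hline
\end{tabular}
\caption{Edit distances for which the problems are decidable}\label{tab:results}
\end{table}

The case $k=0$ of $k$-closeness is equivalence. It is decidable because an infinite system of word equations in finitely many variables can be replaced by a finite one. For $k>0$, a constraint $d(s,s')\le k$ can still be expressed by equations, but it needs new variables for the factors between the edits. Infinitely many constraints thus bring in infinitely many variables. Our main observation is that, in an ultrapower of the free group, all these factors can be chosen in one finitely generated subgroup (Lemma~\ref{lem:prefix}). This restores compactness (Theorem~\ref{thm:compact}).

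For closeness we must also recognise that a distance is infinite. Under polynomial growth, the loops of a transducer can be inverted in the free group. We use this to show that an infinite Hamming or transposition distance already appears when finitely many loops are iterated one after another. For such a family of inputs, the question reduces to finding polynomial solutions of a linear recurrence.

\subsection{Related Work}

The results of~\cite{AMS} have been developed in several ways. Dartois, H\'eam, Jecker and Vescovo~\cite{DHJV} determined the complexity of the Hamming case. Mathew and Sunny~\cite{MS} computed the Levenshtein family of distances for finite-valued transducers. Filiot, Jecker, Madnani and Sunny~\cite{FJMS} studied approximate functionality and determinisation. These papers all concern one-way transducers.

Equivalence of copyful SSTs amounts to equivalence of HDT0L systems~\cite{FR}. Culik and Karhum\"aki~\cite{CK} decided it by combining compactness with Makanin's algorithm. Seidl, Maneth and Kemper~\cite{SMK} decided equivalence of top-down tree-to-string transducers by enumerating inductive invariants. Our algorithm for $k$-closeness follows these two schemes, with a new compactness theorem.

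Several ingredients have precedents. Lemma~\ref{lem:group} combines the traces of Lowrance and Wagner~\cite{LW} with the cancellation norm on free groups~\cite{BGKM}. Lemma~\ref{lem:greedy} is the greedy principle behind the algorithm of Landau and Vishkin~\cite{LV}. Lemma~\ref{lem:prefix} is an analogue of the bound on orbits of branch points in real trees~\cite{GL}, and its proof uses Fox derivatives. In Section~\ref{sec:close}, common witnesses come from~\cite{AMSconj}. The encoding of words by polynomials is used for word equations in~\cite{Saa}, and the Hankel determinants are those of sparse interpolation~\cite{BT}. Lemma~\ref{lem:rec} is a degree bound of the kind used in symbolic summation~\cite{Karr,ABPS}. We prove all of these lemmas in the form that we need.

\subsection{Organisation of the Paper}

Section~\ref{sec:prelim} fixes the models and lists the results on equations that we use. Section~\ref{sec:dist} proves the compactness theorem, decides $k$-closeness, and states our result on closeness. Section~\ref{sec:close} proves that result. Section~\ref{sec:concl} discusses the remaining cases.

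\section{Preliminaries}\label{sec:prelim}

The output alphabet $B$ is finite and nonempty. We view $B^*$ as a submonoid of the free group $F$ on $B$. The morphism $\ell:F\to\Z$ sends every letter to $1$. The longest common prefix of $u,v\in B^*$ is written $u\wedge v$. A \emph{valuation} of a finite set $X$ of variables is a map $\nu:X\to B^*$, or $\nu:X\to F$ when we say so. It extends to words over $B\cup X$ by fixing the letters of $B$.

\subsection{Transducers with Registers}

An SST is a deterministic finite automaton with a finite set $X$ of registers and an initial valuation. Each transition carries a substitution $X\to(B\cup X)^*$ that updates all registers simultaneously. Each final state carries an output word over $B\cup X$.

An SST has \emph{polynomial growth} if its output length is bounded by a polynomial in the input length. It is \emph{layered} if $X$ is partitioned into layers $X_0,X_1,\dots$ such that, on each transition,
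\begin{itemize}
\item the updates of the registers of $X_i$ use only registers of $X_0\cup\dots\cup X_i$, and
\item each register of $X_i$ occurs at most once in all the updates of registers of $X_i$ taken together.
\end{itemize}
Dou\'eneau-Tabot, Filiot and Gastin~\cite{DFG} showed that polynomial growth is decidable, and that an SST of polynomial growth can be effectively converted into a layered one. The class is that of transducers with boundedly many marbles, and it contains all one-way functional transducers.

A \emph{deterministic top-down tree-to-string transducer} has an initial state and at most one rule for each state $q$ and input symbol $f$. The rule rewrites $q(f(\xi_1,\dots,\xi_r))$ to a word over $B$ and calls $q'(\xi_i)$. Calls may be repeated.

We treat both models through parallel multiple context-free grammars~\cite{SMFK}, in the following form.

\begin{definition}
A \emph{grammar} has finitely many nonterminals, a finite set $X$ of variables, and finitely many rules $(q;q_1,\dots,q_r;\tau)$ with $r\ge0$. Here $\tau$ maps $X$ to words over $B$ and $r$ disjoint copies of $X$. The sets $\Val(q)$ are the least sets of valuations such that $\nu_i\in\Val(q_i)$ for all $i$ implies $\tau(\nu_1,\dots,\nu_r)\in\Val(q)$. The grammar also has finitely many \emph{outputs} $(q,s,s')$, with $s,s'\in(B\cup X)^*$. Its relation consists of the pairs $(\nu(s),\nu(s'))$ with $\nu\in\Val(q)$.
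\end{definition}

For two transducers of either kind, equality of domains is decidable, since the domains are regular. If the domains are equal, then $R=\{(\calT(w),\calS(w))\mid w\in\mathrm{dom}(\calT)\}$ is the relation of a computable grammar. For SSTs, use the states and registers of the product, with rules having $r\le1$. For trees, the nonterminal records which states of the two transducers are defined on the tree. One variable per state holds its output, or the empty word if it is undefined.

Thus $d(\calT,\calS)$ is the \emph{diameter} $\sup_{(u,v)\in R}d(u,v)$ of $R$.

\subsection{Edit Distances}

Each distance in Table~\ref{tab:dist} is the least number of operations that turn one word into the other, and is $\infty$ if no sequence of operations does so.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
Distance & & Operations\\
\hline
Hamming & $d_h$ & substitute a letter\\
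Transposition & $d_t$ & swap two adjacent letters\\
Longest common subsequence & $d_{lcs}$ & insert, delete\\
Levenshtein & $d_l$ & insert, delete, substitute\\
Damerau--Levenshtein & $d_{dl}$ & insert, delete, substitute, swap\\
Conjugacy & $d_c$ & shift cyclically by one letter\\
\hline
\end{tabular}
\caption{The six edit distances}\label{tab:dist}
\end{table}

We call the first five distances \emph{local}. They satisfy $d(uu',vv')\le d(u,v)+d(u',v')$. For the sixth, the standard description of conjugate words gives
\begin{equation}\label{eq:conj}
d_c(u,v)\le k\iff uz=zv\text{ or }zu=vz\text{ for some }z\in B^*\text{ with }|z|\le k .
\end{equation}

\subsection{Equations over Words}

\begin{theorem}[Guba~\cite{Guba}]\label{thm:guba}
Every system of equations over $F$, with constants and finitely many variables, has the same solutions as one of its finite subsystems.
\end{theorem}

In particular this holds over $B^*$. That case is Ehrenfeucht's conjecture, also proved in~\cite{AL}.

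\begin{theorem}[Makanin~\cite{Mak}]\label{thm:makanin}
It is decidable whether a Boolean combination of word equations with constants has a solution in $B^*$.
\end{theorem}

See~\cite{KMP} for the reduction of Boolean combinations to single equations.

\section{Distance between Copyful Transducers}\label{sec:dist}

Fix a distance $d$ from Table~\ref{tab:dist} and $k\in\N$. A \emph{constraint} over $X$ is a pair $(s,s')$ of words over $B\cup X$. A valuation $\nu:X\to B^*$ \emph{satisfies} it if $d(\nu(s),\nu(s'))\le k$. We first show that sets of constraints behave like systems of equations.

\subsection{Editing in the Free Group}

The first lemma says that inverse letters never make editing cheaper.

\begin{lemma}\label{lem:group}
Let $d$ be local and $u,v\in B^*$. Suppose that in $F$
\begin{equation}\label{eq:script}
u=z_0p_1z_1\cdots p_rz_r,\qquad v=z_0q_1z_1\cdots q_rz_r,
\end{equation}
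with $z_i\in F$ and $p_i,q_i\in B^*$. Then $d(u,v)\le\sum_i d(p_i,q_i)$. In particular, $d(zu,zv)=d(u,v)$ for all $z\in B^*$.
\end{lemma}

\begin{proof}
We may assume that the sum is finite. By~\eqref{eq:script}, there is a sequence of words over $B\cup B^{-1}$ from $u$ to $v$ with two kinds of steps. A step of the first kind adds or removes a factor $bb^{-1}$ or $b^{-1}b$. A step of the second kind applies an operation of $d$ to positive letters, and there are $\sum_i d(p_i,q_i)$ such steps.

Write the words on consecutive horizontal lines, with $u$ on top. Between two consecutive lines draw the following arcs.
\begin{itemize}
\item Join every unaffected letter to its copy.
\item Join the two letters of an added or removed inverse pair to each other.
\item For a substitution, join the old letter to the new one.
\item For a swap, join the two letters to their copies by two crossing arcs.
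\end{itemize}
The arcs can be drawn with one crossing for each swap and no other crossings. They assemble into curves. Orient the curves downwards at positive letters and upwards at inverse letters. This is consistent along each curve. Since $u$ and $v$ are positive, a curve can begin only at a letter of $u$ or at an inserted letter. It can end only at a letter of $v$ or at a deleted letter.

The curves from top to bottom define a partial matching between the positions of $u$ and of $v$. Each unmatched position of $u$ has its own deletion, and each unmatched position of $v$ has its own insertion. A curve that matches different letters passes through a substitution. Two curves that the matching puts in opposite orders must cross, by the Jordan curve theorem, and different pairs of curves use different crossings.

Now edit $u$ as follows. Delete its unmatched letters, reorder the others with one swap per inversion, substitute where necessary, and insert the unmatched letters of $v$. This uses no more operations of any type than the original sequence, which proves the inequality.

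For the last statement, write $u=z^{-1}(zu)$ and $v=z^{-1}(zv)$. This gives $d(u,v)\le d(zu,zv)$, and the converse is clear.
\end{proof}

Let $\calE_k$ be the finite set of pairs $(p,q)$ of words with $|p|,|q|\le3k$ and $1\le d(p,q)\le k$.

\begin{lemma}\label{lem:greedy}
Let $d$ be local, $u\ne v$ and $d(u,v)\le k$. Then there is $(p,q)\in\calE_k$ such that
\[
u=(u\wedge v)\,p\,u',\qquad v=(u\wedge v)\,q\,v',\qquad d(u,v)=d(p,q)+d(u',v').
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:group}, we may assume that $u\wedge v$ is empty. If $|u|\le2k$, take $(p,q)=(u,v)$.

Otherwise fix a shortest sequence of operations from $u$ to $v$. Each operation involves at most two letters, so one of the first $2k+1$ letters of $u$ is never involved. Write $u=pu'$ and $v=qv'$, where $u'$ and $v'$ begin with that letter. Every operation takes place on one side of it, so $d(p,q)+d(u',v')\le d(u,v)$. Equality follows by subadditivity. We have $|p|\le2k$ and $|q|\le3k$. Finally $p\ne q$, since $u\wedge v$ is empty.
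\end{proof}

\begin{corollary}\label{cor:exist}
For each of the six distances, both $d(u,v)\le k$ and $d(u,v)>k$ are effectively expressible by existentially quantified Boolean combinations of word equations.
\end{corollary}

\begin{proof}
For $d_c$, use~\eqref{eq:conj}. Let $d$ be local, and argue by induction on $k$. Write $u=zu_1$ and $v=zv_1$ with $z=u\wedge v$. This factorisation is unique. It is defined by saying that $u_1$ or $v_1$ is empty, or that they start with different letters.

By Lemma~\ref{lem:greedy} and subadditivity, $d(u,v)\le k$ holds exactly when $u=v$ or some $(p,q)\in\calE_k$ satisfies
\[
u_1=pu',\qquad v_1=qv',\qquad d(u',v')\le k-d(p,q).
\]
The negation says that $u\ne v$ and that, for every $(p,q)\in\calE_k$, either $u_1\notin pB^*$, or $v_1\notin qB^*$, or the uniquely determined words $u',v'$ satisfy $d(u',v')>k-d(p,q)$. The condition $u_1\notin pB^*$ is existential, since it says that $u_1$ is shorter than $p$ or begins with another word of length $|p|$.
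\end{proof}

\subsection{Common Prefixes in an Ultrapower}

Fix a nonprincipal ultrafilter on $\N$. ``For almost all $n$'' means for a set of $n$ in this ultrafilter. Let $\Gamma$ be the group of sequences in $F$, two sequences being identified if they agree for almost all $n$. It contains $F$ as the constant sequences. Let $M\subseteq\Gamma$ be the monoid represented by sequences in $B^*$.

The prefix order and the operation $\wedge$ extend to $M$ componentwise. The morphism $\ell$ extends to a morphism from $\Gamma$ to the ultrapower of $\Z$, which is a totally ordered abelian group.

\begin{lemma}\label{lem:prefix}
Let $H\le\Gamma$ be generated by $m$ elements of $M$. Then the group
\[
H^+=\langle\, H,\ u\wedge v\mid u,v\in H\cap M\,\rangle
\]
is generated by at most $2m$ elements of $M$.
\end{lemma}

\begin{proof}
If one of $u,v$ is a prefix of the other, then $u\wedge v\in H$. Otherwise, call $z=u\wedge v$ a \emph{branch point}. In that case there are letters $a\ne b$ such that $za$ is a prefix of $u$ and $zb$ is a prefix of $v$. It suffices to show that the branch points lie in at most $m$ cosets $Hz$.

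\emph{Paths as functions.} The Cayley tree of $F$ has an edge $(p,b)$ from $p$ to $pb$ for every $p\in F$ and $b\in B$. For $g\in F$, let $c(g):F\times B\to\{-1,0,1\}$ be the signed indicator of the path from $1$ to $g$. With $(g\cdot f)(p,b)=f(g^{-1}p,b)$, we have
\begin{equation}\label{eq:cocycle}
c(gh)=c(g)+g\cdot c(h).
\end{equation}
For $g\in\Gamma$, define $c(g)$ on $\Gamma\times B$ by the value taken for almost all $n$. Then~\eqref{eq:cocycle} still holds.

Call $\ell(p)$ the \emph{height} of the edge $(p,b)$. For $u\in M$, the function $c(u)$ is the indicator of the edges $(p,b)$ such that $p\in M$ and $pb$ is a prefix of $u$. Its support has at most one edge of each height. Let $x_1,\dots,x_m\in M$ generate $H$. By~\eqref{eq:cocycle}, each $c(h)$ with $h\in H$ is a finite sum of functions $\pm h'\cdot c(x_i)$ with $h'\in H$. So its support has finitely many edges of each height.

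\emph{A commutative quotient.} Let $N=H\cap\ker\ell$. For $h\in H$, define a function on pairs consisting of a coset $Np$ and a letter by
\[
\bar c(h)(Np,b)=\sum_{p'\in Np}c(h)(p',b).
\]
The sum is finite, because all elements of $Np$ have the same height. Since $N$ is normal in $H$, the group $G=H/N$ acts on the cosets $Np$ from the left, and summation over cosets respects this action. Hence every $\bar c(h)$ lies in the $\Z[G]$-module generated by $\bar c(x_1),\dots,\bar c(x_m)$.

The morphism $\ell$ is injective on $G$, so $G$ is a finitely generated torsion-free abelian group. Thus $\Z[G]$ is a commutative integral domain. Any $m+1$ elements of our module therefore satisfy a nontrivial $\Z[G]$-linear relation.

\emph{Counting cosets.} Suppose that $z_j=u_j\wedge v_j$, for $0\le j\le m$, are branch points in distinct cosets of $H$. Put $y_j=\bar c(u_j)-\bar c(v_j)$. This function vanishes below height $\ell(z_j)$. At that height it is $1$ on some $(Nz_j,a_j)$, it is $-1$ on some $(Nz_j,b_j)$ with $b_j\ne a_j$, and it is $0$ elsewhere.

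Take a nontrivial relation $\sum_j r_jy_j=0$. Among the finitely many pairs $(j,g)$ with $g\in G$ in the support of $r_j$, consider those for which $\ell(g)+\ell(z_j)$ is least. Only these pairs contribute to the relation at that height. The contribution of $(j,g)$ is nonzero and is supported on the coset $gNz_j\subseteq Hz_j$. Two different minimal pairs have different indices $j$, since $\ell$ is injective on $G$. So the contributions have disjoint supports and cannot cancel, a contradiction.
\end{proof}

\subsection{Compactness}

\begin{theorem}\label{thm:compact}
Let $d$ be any distance in Table~\ref{tab:dist}, let $k\in\N$, and let $X$ be finite. Every set of constraints over $X$ is satisfied by the same valuations as one of its finite subsets.
\end{theorem}

\begin{proof}
Suppose that $\{(s_i,s'_i)\mid i\in\N\}$ is a counterexample. For every $n$, choose a valuation $\nu_n$ that satisfies the constraints with $i\le n$, but not all the constraints. Each constraint is then satisfied by $\nu_n$ for almost all $n$. The sequence $(\nu_n)$ defines a map $\nu:X\to M$.

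First let $d$ be local. Put $H_0=\langle B,\nu(X)\rangle$ and $H_{j+1}=H_j^+$. By Lemma~\ref{lem:prefix}, each $H_j$ is generated by finitely many elements of $M$.

We claim the following. If $u,v\in H_j\cap M$ have distance at most $i$ in almost all components, then they have factorisations~\eqref{eq:script} with all $z_h\in H_{j+i}$, all $p_h,q_h\in B^*$, and $\sum_h d(p_h,q_h)\le i$.

This is trivial if $u=v$. Otherwise, apply Lemma~\ref{lem:greedy} componentwise. As $\calE_i$ is finite, one pair $(p,q)$ works in almost all components. So $u=zpu'$ and $v=zqv'$, where $z=u\wedge v\in H_{j+1}$. Since $B\subseteq H_0$, we get $u',v'\in H_{j+1}\cap M$. Their distance is at most $i-d(p,q)<i$ in almost all components, and the claim follows by induction on $i$.

Introduce a finite set $Y$ of new variables for the generators of $H_k$. Extend each $\nu_n$ to $Y$ using representing sequences. By the claim, for every constraint $(s_i,s'_i)$ there are two equations
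\[
s_i=Z_0p_1Z_1\cdots p_rZ_r,\qquad s'_i=Z_0q_1Z_1\cdots q_rZ_r
\]
that $\nu_n$ satisfies for almost all $n$. Here the $Z_h$ are group words in $Y$, and $\sum_h d(p_h,q_h)\le k$.

All these equations together use only the variables $X\cup Y$. By Theorem~\ref{thm:guba}, they follow from finitely many of them. So some $\nu_n$ satisfies all of them. By Lemma~\ref{lem:group}, this $\nu_n$ satisfies every constraint, a contradiction.

For $d_c$, each constraint is a finite disjunction of equations, by~\eqref{eq:conj}. Choose from each disjunction an equation that holds for almost all $n$, and apply Theorem~\ref{thm:guba} in the same way.
\end{proof}

\subsection{Decidability Results}

\begin{theorem}\label{thm:kclose}
Let $d$ be any distance in Table~\ref{tab:dist}. Given a grammar and $k\in\N$, it is decidable whether the relation of the grammar has diameter at most $k$. Hence $k$-closeness is decidable for SSTs and for deterministic top-down tree-to-string transducers, and their distance can be computed whenever it is finite.
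\end{theorem}

\begin{proof}
An \emph{invariant} assigns to each nonterminal $q$ a finite set $I_q$ of constraints such that:
\begin{enumerate}
\item $(s,s')\in I_q$ for every output $(q,s,s')$;
\item for every rule $(q;q_1,\dots,q_r;\tau)$, if each $\nu_i$ satisfies $I_{q_i}$, then $\tau(\nu_1,\dots,\nu_r)$ satisfies $I_q$.
\end{enumerate}
The failure of the second condition is an existential sentence, by Corollary~\ref{cor:exist}. So being an invariant is decidable, by Theorem~\ref{thm:makanin}. If an invariant exists, then induction on derivations shows that the diameter is at most $k$.

Conversely, assume that the diameter is at most $k$. Let $C_q$ be the set of all constraints satisfied throughout $\Val(q)$, and let $V_q\supseteq\Val(q)$ be the set of all valuations that satisfy $C_q$. Consider a rule and a constraint in $C_q$. The valuation $\tau(\nu_1,\dots,\nu_r)$ satisfies this constraint when each $\nu_i$ ranges over $\Val(q_i)$.

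We enlarge the ranges to $V_{q_i}$ one at a time. Fix all arguments except $\nu_i$, within their current ranges. The condition on $\nu_i$ is then a constraint, in which the other arguments appear as constants. It holds on $\Val(q_i)$, so it belongs to $C_{q_i}$, and so it holds on $V_{q_i}$.

Thus the sets $C_q$ satisfy both conditions. By Theorem~\ref{thm:compact}, we may replace them by equivalent finite subsets that retain the output constraints. This gives an invariant.

The algorithm searches in parallel for an invariant and for a generated pair at distance more than $k$. Exactly one search succeeds. A finite distance is found by trying $k=0,1,2,\dots$ in turn.
\end{proof}

The next section proves our second decidability result.

\begin{theorem}\label{thm:close}
Let $d\in\{d_h,d_t,d_c\}$. It is decidable whether two SSTs of polynomial growth are close w.r.t.\ $d$. Their distance, finite or infinite, is computable.
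\end{theorem}

\section{Closeness under Polynomial Growth}\label{sec:close}

By Theorem~\ref{thm:kclose}, it suffices to give a procedure that halts exactly when the distance is infinite. We may assume that the two SSTs are layered and have the same domain. We work with their product, which is layered, and we make its transition function total. It has $m\ge1$ registers, and $R$ denotes its set of output pairs.

\subsection{Patterns}

A \emph{word map} is a tuple of elements of the free group on $B\cup\{x_1,\dots,x_p\}$. It can be evaluated on $F^p$, and also on $G^p$ for any quotient $G$ of $F$. We compose maps from left to right. A word map is \emph{triangular} if it has the form
\[
x_i\mapsto\alpha_ix_i\beta_i\qquad(1\le i\le p),
\]
where $\alpha_i,\beta_i$ involve only $B$ and $x_1,\dots,x_{i-1}$. The triangular maps on $p$ variables form a group.

\begin{definition}
A \emph{pattern} is a sequence $\psi_0,U_1,\psi_1,\dots,U_r,\psi_r$. Each $U_i$ is a group of triangular maps with a recursively enumerable set of generators. The $\psi_i$ are word maps of matching arities, with $\psi_0$ constant and $\psi_r$ taking values in $F^2$. The \emph{values} of the pattern are the pairs
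\[
\psi_0\,g_1\,\psi_1\cdots g_r\,\psi_r\qquad(g_i\in U_i).
\]
A pattern is \emph{flat} if each $U_i$ is cyclic with a given generator. Its values are then indexed by exponents $n\in\Z^r$. A \emph{flat subpattern} is obtained by replacing each $U_i$ with a finite sequence of cyclic subgroups of $U_i$, separated by identity maps.
\end{definition}

Any finite set of values of a pattern is contained in the values of one flat subpattern.

\begin{lemma}\label{lem:patterns}
One can enumerate a family of patterns with the following properties.
\begin{enumerate}
\item Every pair in $R$ is a value of some pattern in a fixed finite subfamily.
\item For every value $(u,v)$ of a pattern in the family and every finite quotient of $F$, some pair in $R$ has the same image as $(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Loops.} The \emph{flow} of an input word from a state is a partial map on the registers. It sends $x$ to the register of the same layer whose composed update contains $x$, if there is one. Layering ensures that flows are well defined and that they compose. Recording the target state and the flow from every state therefore gives a morphism $\mu$ from input words to a finite monoid.

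A \emph{loop class} is a state $q$ together with a nonempty set $E=\mu^{-1}(e)$, where $e$ is idempotent and leads from $q$ to $q$. The flow of $e$ from $q$ is idempotent. Call the registers in its image \emph{persistent}; these are its fixed points. Call the others \emph{transient}. Order the registers $x_1<\dots<x_m$ by layer, with the transient ones first in each layer. Every word of $E$ then updates a persistent register $x$ to $\alpha x\beta$, and a transient register $x$ to $\alpha$, where $\alpha,\beta$ involve only letters and registers smaller than $x$.

Let $\delta$ be a product of $m$ given words of $E$, and let $\nu_0,\dots,\nu_m$ be the successive valuations in $F$ along it. We claim that, for $i\le j\le m$, the value $\nu_j(x_i)$ is a group word in the values $\nu_m(x)$ with $x\le x_i$ persistent. This group word depends only on the factors of $\delta$.

Use induction on $i$. If $x_i$ is transient, then $\nu_j(x_i)$ is a word in smaller registers at time $j-1$. If $x_i$ is persistent, descend from $j=m$ using $\nu_j(x_i)=\alpha^{-1}\nu_{j+1}(x_i)\beta^{-1}$, where $\alpha,\beta$ are words in smaller registers at time $j$. This proves the claim.

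Taking $j=m$ gives equations that express each transient register by smaller persistent ones. Let $W_\delta$ be the set of valuations in $F$ that satisfy them. The persistent registers are free coordinates on $W_\delta$. For $\rho\in E^*$, the word $\rho\delta$ maps every valuation into $W_\delta$. Its restriction to any $W_{\delta'}$ is triangular in these coordinates, and so is a bijection $W_{\delta'}\to W_\delta$.

\emph{The family.} For each loop class fix $\gamma\in E^m$. Let $U$ be the group generated by the triangular maps that the words $\rho\gamma$, for $\rho\in E^*$, induce on $W_\gamma$. A \emph{loop step} applies $\gamma$ and then an element of $U$. Our family has one pattern for every sequence of input letters and loop classes that follows the automaton from the initial state to a final state. The pattern starts from the initial valuation, applies the letters and loop steps, and returns the two outputs.

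In a finite quotient of $F$, the group $U$ permutes a finite set of valuations. Each of its elements therefore acts there as a product of generators without inverses, that is, as an input word. This proves the second property.

\emph{Covering $R$.} Let $\delta,\delta'\in E^m$ and $\rho\in E^*$. Consider the element
\[
g=(\delta\gamma)^{-1}\,(\delta\rho\delta'\gamma)\,(\delta'\gamma)^{-1}\in U .
\]
We show that $\delta\rho\delta'$ acts on every valuation $\nu$ as $\delta\gamma\,g\,\delta'$ does. Put $\nu'=\nu\delta\in W_\delta$ and $\nu_1=\nu'\gamma(\delta\gamma)^{-1}\in W_\gamma$. Then $\nu_1\delta\gamma=\nu'\gamma$. As $\gamma$ is injective on $W_\delta$, we get $\nu_1\delta=\nu'$. Hence $\nu_2=\nu'\gamma g$ satisfies $\nu_2\delta'\gamma=\nu'\rho\delta'\gamma$. As $\gamma$ is injective on $W_{\delta'}$, we get $\nu_2\delta'=\nu'\rho\delta'$, as required.

Now use Simon's theorem~\cite{Simon}. It gives every nonempty input a factorisation tree of height bounded in terms of $\mu$. The leaves are letters, and each inner node either has two children or has children that all map to one idempotent $e$.

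Consider a node of the second type with more than $2m+1$ children. After its first child, the automaton is in a state fixed by $e$. Take the next $m$ children as $\delta$ and the last $m$ as $\delta'$. By the identity above, the children between them can be replaced by one loop step. Treat the at most $2m+1$ remaining children of each node recursively. Every input then acts as a sequence of letters and loop steps of bounded length. There are finitely many patterns of that length.
\end{proof}

From now on, a pattern means a member of this family or one of its flat subpatterns.

\subsection{Words as Polynomials}

Fix weights $\omega:B\to\Z$. Define $P_g\in\Z[t^{\pm1}]$ for $g\in F$ by the morphism
\[
g\mapsto\begin{pmatrix}t^{\ell(g)}&P_g\\0&1\end{pmatrix},\qquad P_b=\omega(b)\quad(b\in B).
\]
For a word $u=b_0\cdots b_{j}$ we have $P_u=\sum_i\omega(b_i)t^i$. The polynomial of a group word in $x_1,\dots,x_p$ is a linear combination of $1,P_{x_1},\dots,P_{x_p}$. Its coefficients are sums of terms $\pm t^{e}$, where $e$ is an affine function of the lengths $\ell(x_i)$.

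To a triangular map $g:x_i\mapsto\alpha_ix_i\beta_i$ we associate an affine map $\bar g$ of $\Z^{2p}$:
\[
\ell_i\mapsto\ell_i+\ell(\alpha_i)+\ell(\beta_i),\qquad \lambda_i\mapsto\lambda_i+\ell(\alpha_i).
\]
Here $\ell(\alpha_i)$ and $\ell(\beta_i)$ are read as affine functions of $\ell_1,\dots,\ell_{i-1}$. The coordinate $\ell_i$ is the length of $x_i$, and $\lambda_i$ is the length added on its left. The map $g\mapsto\bar g$ is a morphism into a group of upper unitriangular integer matrices, for a suitable order of the coordinates.

Consider a flat pattern, and start the $\lambda_i$ at $0$ in each of its cyclic groups. Powers of unitriangular matrices depend polynomially on the exponent. So all the $\ell_i$ and $\lambda_i$, at all stages, are computable integer-valued polynomials in $n\in\Z^r$. Let $D$ bound their degrees. Let $\Lambda$ be the group of integer-valued polynomials in $n$ of degree at most $D$, which is free abelian of finite rank.

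We write the elements of the group ring $\Q[\Lambda]$ as finite sums $\sum c_et^{e(n)}$. Finitely many distinct polynomials take distinct values at some point of $\N^r$. Hence an element of $\Q[\Lambda]$ is determined by the function $\N^r\to\Q[t^{\pm1}]$ that it defines.

\begin{lemma}\label{lem:taylor}
Let $(u(n),v(n))$ be the values of a flat pattern. Every Taylor coefficient of $P_{u(n)}$ and $P_{v(n)}$ at $t=1$ is a polynomial in $n$. All exponents of $t$ in them are $O((1+|n|)^D)$ in absolute value.
\end{lemma}

\begin{proof}
We prove both properties for all variables at all stages. They hold for $t^{e(n)}$ with $e\in\Lambda$, whose Taylor coefficients are $\binom{e(n)}{j}$. They are preserved by sums and products, and so by the maps $\psi_i$.

Within a cyclic group, one application of the generator changes $t^{-\lambda_i}P_{x_i}$ by a $\Q[\Lambda]$-linear combination of $1,P_{x_1},\dots,P_{x_{i-1}}$. Summing these differences over the exponent preserves both properties, for positive and negative exponents alike. Induction on $i$ finishes the proof.
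\end{proof}

\subsection{Closeness w.r.t.\ Conjugacy Distance}

A \emph{common witness} of a set of pairs is a word $z\in B^*$ such that either $uz=zv$ for all its pairs $(u,v)$, or $zu=vz$ for all of them. For a pattern $\Pi$, let $V(\Pi)$ be the set of its values that lie in $B^*\times B^*$.

\begin{proposition}\label{prop:conj}
The relation $R$ has finite diameter w.r.t.\ $d_c$ if and only if $V(\Pi)$ has a common witness for every pattern $\Pi$. Infinite diameter is semi-decidable.
\end{proposition}

\begin{proof}
If all witnesses exist, the diameter is finite by~\eqref{eq:conj} and Lemma~\ref{lem:patterns}(1).

Conversely, let the diameter be at most $k$. Every value of $\Pi$ satisfies one of the finitely many equations in~\eqref{eq:conj}. Indeed, $F$ is residually finite, so otherwise they would all fail in one finite quotient, contradicting Lemma~\ref{lem:patterns}(2).

Suppose that each of these equations fails on some pair of $V(\Pi)$. Put these finitely many pairs in one flat subpattern. Choose $\omega$ injective and positive, so that $u\mapsto P_u$ is injective on $B^*$. For each equation, the difference between the polynomials of its two sides is nonzero for some $n$. By Lemma~\ref{lem:taylor}, one of its Taylor coefficients is a nonzero polynomial in $n$. At an integer point where none of these finitely many polynomials vanishes, all the equations fail. This is a contradiction.

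For the last statement, note that $V(\Pi)$ is recursively enumerable. If it has no common witness, then some finite subset has none, by Theorem~\ref{thm:guba} applied to the unknown $z$. We enumerate patterns and finite subsets, and test them with Theorem~\ref{thm:makanin}.
\end{proof}

\subsection{Closeness w.r.t.\ Hamming and Transposition Distances}

Let $\|y\|$ be the sum of the absolute values of the coefficients of $y$. Both distances can be read from this norm.

If $|u|=|v|$ and $\omega$ is a bijection onto $\{1,\dots,|B|\}$, then
\begin{equation}\label{eq:ham}
d_h(u,v)\le\|P_u-P_v\|\le|B|\cdot d_h(u,v).
\end{equation}

Next suppose that each letter occurs equally often in $u$ and $v$. A shortest sequence of swaps never exchanges equal letters. So $d_t(u,v)$ counts the inversions of the matching that preserves the order of equal letters. Each inversion involves two different letters. Hence $d_t(u,v)$ is the sum of the distances between the projections of $u$ and $v$ to the two-letter subalphabets.

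For words over $\{a,b\}$, let $p_i$ and $q_i$ be the positions of the $i$th $b$ in $u$ and $v$. With $\omega(a)=0$ and $\omega(b)=1$, we have
\begin{equation}\label{eq:trans}
d_t(u,v)=\sum_i|p_i-q_i|=\Bigl\|\frac{P_u-P_v}{1-t}\Bigr\|.
\end{equation}
The second equality holds because, for every $j$, the sets $\{i\mid p_i\le j\}$ and $\{i\mid q_i\le j\}$ are nested.

We therefore fix $\omega$ and $\theta\in\{0,1\}$, and put
\[
y(u,v)=\frac{P_u-P_v}{(1-t)^{\theta}}.
\]
We assume that $y(u,v)$ is a polynomial for all $(u,v)\in R$. We say that $y$ is \emph{bounded} on a set of pairs if $\|y\|$ is. The rest of this subsection proves the following statement.

\begin{proposition}\label{prop:norm}
It is semi-decidable whether $y$ is unbounded on $R$.
\end{proposition}

\subsubsection*{Reduction to flat patterns}

\begin{lemma}\label{lem:flat}
The function $y$ is a Laurent polynomial at every value of every pattern. It is bounded on $R$ if and only if it is bounded on each flat subpattern of each pattern.
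\end{lemma}

\begin{proof}
Let $(u,v)$ be a value of a pattern and let $N\ge2$. The quotient of $\Z[t^{\pm1}]$ by the ideal $(N,(t-1)(t^N-1))$ is finite. By Lemma~\ref{lem:patterns}(2), there is $(u',v')\in R$ with $P_u-P_v\equiv P_{u'}-P_{v'}$ modulo this ideal. If $\theta=1$, then $P_u-P_v$ vanishes at $t=1$ modulo every $N$, so it is divisible by $1-t$. For both values of $\theta$ we obtain
\[
y(u,v)\equiv y(u',v')\pmod{N,\ t^N-1}.
\]

Suppose that $\|y\|\le K$ on $R$. Take $N$ larger than $K+\|y(u,v)\|$ and larger than the difference of any two exponents of $y(u,v)$. Reduce all exponents modulo $N$. This preserves the norm of $y(u,v)$ and does not increase that of $y(u',v')$. The resulting coefficients are congruent modulo $N$ and differ by less than $N$, so they are equal. Hence $\|y(u,v)\|\le K$, which proves one implication.

For the other, fix a pattern and assume that $y$ is bounded on each of its flat subpatterns. By Lemma~\ref{lem:patterns}(1), it suffices to show that $y$ is bounded on the whole pattern. Write $y(g_1,\dots,g_r)$ for its values there.

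Let $\kappa\in U_i$ with $\bar\kappa$ the identity, and replace $g_i$ by $g_i\kappa^j$. No length at any later stage depends on $j$. Moreover, $\kappa$ adds length $0$ on the left of every variable. It therefore acts on $(1,P_{x_1},\dots,P_{x_p})$ by a unitriangular matrix over $\Z[t^{\pm1}]$ that does not depend on $j$. The later stages are fixed linear maps. So $(1-t)^\theta y$, and by interpolation $y$ itself, is a polynomial in $j$ with coefficients in $\Q[t^{\pm1}]$. These values lie in a flat subpattern, so they are bounded. The polynomial is thus constant in $j$.

It follows that $y(g_1,\dots,g_r)$ depends only on $\bar g_1,\dots,\bar g_r$. The image of $U_i$ is a group of unitriangular integer matrices, so it is polycyclic. In particular, it equals a product $\langle\bar h_1\rangle\cdots\langle\bar h_s\rangle$ of finitely many cyclic subgroups, with $h_1,\dots,h_s\in U_i$. Hence a single flat subpattern realises all the values of $y$ on the pattern.
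\end{proof}

\subsubsection*{Bounded functions on a flat pattern}

Fix a flat pattern, with $\Lambda$ as above, and write $y(n)$ for the value of $y$ at $n\in\Z^r$.

\begin{lemma}\label{lem:sparse}
If $\|y(n)\|$ is bounded, then $y\in\Q[\Lambda]$.
\end{lemma}

\begin{proof}
Let $k$ be the largest number of terms in any $y(n)$. We may assume that $k,r\ge1$. If $y(n)=\sum_jc_jt^{e_j}$, put $p_s(n)=\sum_jc_je_j^s$. This is the value of $(t\,\frac{d}{dt})^sy(n)$ at $t=1$, so it is a polynomial in $n$ by Lemma~\ref{lem:taylor}.

The determinant $\Delta(n)=\det(p_{i+j}(n))_{0\le i,j<k}$ equals $\prod_jc_j\prod_{i<j}(e_i-e_j)^2$ when $y(n)$ has $k$ terms. It vanishes when $y(n)$ has fewer. So $\Delta$ is a nonzero polynomial.

When $\Delta(n)\ne0$, the polynomial $\chi(T)=\prod_j(T-e_j)=T^k+\sum_{j<k}\chi_jT^j$ is determined by the linear system
\[
p_{i+k}+\sum_{j<k}\chi_jp_{i+j}=0\qquad(0\le i<k).
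\]
We may thus regard $\chi$ as an element of $\Q(n)[T]$. It splits into linear factors at every integer point with $\Delta(n)\ne0$. By Hilbert's irreducibility theorem~\cite[Ch.~9]{Lang}, an irreducible polynomial over $\Q(n)$ stays irreducible at a Zariski dense set of integer points. So $\chi$ splits over $\Q(n)$.

Its roots $e_j(n)$ are rational functions that take integer values at all integer points outside a hypersurface. They are therefore polynomials. To see this, fix all variables but one generically, and recall that a rational function of one variable that is integral at all large integers is a polynomial. The $e_j$ are integer-valued everywhere, since integrality is a periodic condition on $n$. By the growth bound in Lemma~\ref{lem:taylor}, they have degree at most $D$. Hence $e_j\in\Lambda$.

Solving a Vandermonde system shows that the $c_j$ are rational functions of $n$. They take finitely many values at the integer points outside a hypersurface, so they are constant. Each identity $p_s=\sum_jc_je_j^s$ now holds outside a hypersurface, and hence everywhere. A Laurent polynomial is determined by its sums $p_s$. Thus $y(n)=\sum_jc_jt^{e_j(n)}$ for all $n$.
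\end{proof}

To find this expression for $y$, we need to bound its exponents.

\begin{lemma}\label{lem:rec}
Let $\Lambda$ be a free abelian group of finite rank, let $\sigma$ be a unipotent automorphism of $\Lambda$, and let $\Lambda^\sigma$ be its fixed subgroup. Given a nonzero operator $L=\sum_{i\ge0}a_i\sigma^i$ with finitely many coefficients $a_i\in\Q[\Lambda]$, one can compute a finite set $S\subseteq\Lambda$ such that every $y\in\Q[\Lambda]$ with $Ly=0$ has all its exponents in $S+\Lambda^\sigma$.
\end{lemma}

\begin{proof}
We use induction on the rank. If $\sigma$ is the identity, take $S=\{0\}$. Otherwise $\nabla=\sigma-1$ is nilpotent and nonzero. Choose $c\ge1$ with $\nabla^c\ne0=\nabla^{c+1}$. The kernel and the image of $\nabla$ both lie in $\ker\nabla^c$, which has smaller rank than $\Lambda$. So there is a surjective morphism $\varphi:\Lambda\to\Z$ that vanishes on both.

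The group $\Lambda'=\ker\varphi$ is invariant under $\sigma$ and contains $\Lambda^\sigma$. Choose $e_0$ with $\varphi(e_0)=1$, and put $e_1=\nabla e_0\in\Lambda'$. We have $e_1\notin\nabla(\Lambda'\otimes\Q)$, since $\nabla e_0=\nabla e'$ implies $\varphi(e')=\varphi(e_0)=1$. Hence there is a linear form $\varphi':\Lambda'\to\Q$ with $\varphi'\sigma=\varphi'$ and $\varphi'(e_1)=1$.

For $0\ne a\in\Q[\Lambda']$, let $\deg a$ be the largest value of $\varphi'$ on its exponents. This degree is additive on products and invariant under $\sigma$.

Write $y=\sum_jt^{je_0}y_j$ and $a_i=\sum_ht^{he_0}a_{h,i}$, with $y_j,a_{h,i}\in\Q[\Lambda']$. Then
\begin{equation}\label{eq:graded}
Ly=\sum_{h,j}t^{(h+j)e_0}L_{h,j}\,y_j,\qquad L_{h,j}=\sum_ia_{h,i}\,t^{j(\sigma^ie_0-e_0)}\sigma^i .
\end{equation}
Note that $\sigma^ie_0-e_0\in\Lambda'$ and $\varphi'(\sigma^ie_0-e_0)=i$.

\emph{Bounding $j$.} Let $y\ne0$ and $Ly=0$. Let $h$ be the largest index with some $a_{h,i}\ne0$, and let $j$ be the largest index with $y_j\ne0$. Then $L_{h,j}y_j=0$. The nonzero summands have degrees $\deg a_{h,i}+ij+\deg y_j$, and two of these must be equal. This leaves a computable finite set of possibilities for $j$. The same argument applies to the smallest indices. So $y_j=0$ outside a computable finite interval $J$.

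\emph{Recurrences for the components.} Keep $h$ largest, and let $o$ be the largest $i$ with $a_{h,i}\ne0$. For $j\in J$, equation~\eqref{eq:graded} gives
\[
L_{h,j}\,y_j=-\sum_{j'\in J,\ j'>j}L_{h+j-j',\,j'}\;y_{j'}.
\]
Apply powers of $\sigma$ to these equations and solve for the highest shift of $y_j$. By downward induction on $j$, this expresses every $\sigma^iy_j$ with $i\ge0$ as a linear combination of the finitely many elements $\sigma^{i'}y_{j'}$ with $0\le i'<o$ and $j'\in J$. The coefficients lie in the fraction field of $\Q[\Lambda']$, are computable, and do not depend on $y$.

Linear algebra now gives, for each $j\in J$, a nonzero operator over $\Q[\Lambda']$ that annihilates $y_j$. The induction hypothesis gives a finite set $S_j$ for it. Take $S=\bigcup_{j\in J}(je_0+S_j)$.
\end{proof}

\begin{lemma}\label{lem:candidate}
Given a flat pattern, one can compute $\tilde y\in\Q[\Lambda]$ such that, if $y\in\Q[\Lambda]$, then $y=\tilde y$.
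\end{lemma}

\begin{proof}
We use induction on $r$, keeping $D$ fixed. For $r=0$, evaluate the pattern. Otherwise write $n=(n',n_r)$, and let $\sigma$ be the shift $n_r\mapsto n_r+1$. It is unipotent on $\Lambda$. Its fixed subgroup $\Lambda^\sigma$ consists of the polynomials in $n'$ alone.

Let $x_1,\dots,x_p$ be the variables after the last cyclic group has been applied. For every $i\ge0$, the function $(1-t)^\theta\sigma^iy$ is a computable $\Q[\Lambda]$-linear combination of $1,P_{x_1}(n),\dots,P_{x_p}(n)$. The coefficient vectors for $i=0,\dots,p+1$ are linearly dependent. This gives a nonzero operator $L$ with $Ly=0$.

Compute $S$ by Lemma~\ref{lem:rec}. Replace each $e\in S$ by $e(n)-e(n',0)$ and discard repetitions. The elements of $S$ are now distinct modulo $\Lambda^\sigma$. If $y\in\Q[\Lambda]$, then $y=\sum_{e\in S}y_et^e$ with $y_e\in\Q[\Lambda^\sigma]$, and so
\begin{equation}\label{eq:interp}
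\sum_{e\in S}y_e\,t^{e(n',i)}=y(n',i)\qquad(i\in\N).
\end{equation}
Each right-hand side comes from a flat pattern with $r-1$ parameters and lies in $\Q[\Lambda^\sigma]$. It can therefore be computed recursively.

The columns of the system~\eqref{eq:interp} are linearly independent over $\Q[\Lambda^\sigma]$. Indeed, a dependence would be a nonzero element of $\Q[\Lambda]$ that vanishes on $\N^r$. Search for $|S|$ rows with nonzero determinant, and solve for the $y_e$ by Cramer's rule. Return $\sum_ey_et^e$ if all $y_e$ lie in $\Q[\Lambda^\sigma]$, and return $0$ otherwise. This procedure halts whether or not $y\in\Q[\Lambda]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
For a flat pattern, compute $\tilde y=\sum c_et^e$ and put $K=\sum|c_e|$. If $y$ is bounded on the pattern, then $\|y(n)\|\le K$ for all $n$, by Lemmas~\ref{lem:sparse} and~\ref{lem:candidate}. So $y$ is unbounded on the pattern exactly when $\|y(n)\|>K$ for some $n$. Enumerate all flat subpatterns and all $n$, and halt when this happens. By Lemma~\ref{lem:flat}, the procedure halts exactly when $y$ is unbounded on $R$.
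\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
For $d_c$, infinite distance is semi-decidable by Proposition~\ref{prop:conj}.

Applying a morphism to the outputs of a layered SST gives a layered SST. Using Theorem~\ref{thm:kclose} with $k=0$, we can therefore test whether the two outputs always have equal length (for $d_h$), or always contain each letter equally often (for $d_t$). If the test fails, the distance is infinite.

If it succeeds, apply Proposition~\ref{prop:norm}. For $d_h$, take $\theta=0$ and use~\eqref{eq:ham}. For $d_t$, take $\theta=1$, run the procedure in parallel on all two-letter projections, and use~\eqref{eq:trans}. In both cases infinite distance is semi-decidable.

Run the appropriate procedure in parallel with the tests of $k$-closeness for $k=0,1,2,\dots$. One of the two searches halts and gives the distance.
\end{proof}

\section{Discussion and Conclusion}\label{sec:concl}

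The decidability of $k$-closeness survives arbitrary copying, over both words and trees, for all six distances. For the Hamming, transposition and conjugacy distances, closeness is also decidable at every polynomial growth rate. We obtain no complexity bounds.

One would like all six distances to be computable for all SSTs. We have not proved this. By Theorem~\ref{thm:kclose}, the only missing step is a way to recognise infinite distance, and two obstacles remain.

The first concerns the Levenshtein family, where closeness is open already for polynomial growth. An insertion shifts the rest of the output, so $P_u-P_v$ can have many terms even when $u$ and $v$ are at distance $1$. Lemma~\ref{lem:sparse} then gives no information.

The second concerns exponential growth. There the loops need not be invertible in the free group, as the update $(x,y)\gets(xy,yx)$ shows, and the proof of Lemma~\ref{lem:patterns} breaks down. It would be interesting to know whether closeness is decidable even for the Hamming distance and a one-letter input alphabet.

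\end{document}
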